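# Algebraic Bergman kernels in dimension two, without Fefferman's expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Ebenfelt–Xiao–Xu theorem that a two-dimensional strongly pseudoconvex domain has algebraic Bergman kernel exactly when it is an algebraic finite ball quotient. We test the reproducing formula on the functions $x^me^{-\lambda y}$ and compute one residue in two ways. This shows that the differential equation of the Segre curves is cubic in $y'$, so the boundary is spherical. A monodromy argument finishes the proof.

## 1. Introduction

**Theorem** (Ebenfelt–Xiao–Xu [EXX, Theorem 1.1]). *Let $V\subset\mathbb C^N$ be a two-dimensional algebraic variety. Let $G\Subset V$ be a domain with smooth strongly pseudoconvex boundary. Assume that $V$ is smooth at every point of $\overline G$, except for finitely many normal singularities in $G$. The following are equivalent.*

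1. *The Bergman kernel form of $G$ is algebraic.*
2. *There are a finite group $\Gamma\subset U(2)$ acting freely on $S^3=\partial\mathbb B^2$ and an algebraic branched covering $F:\mathbb B^2\to G$ that induces a biholomorphism $\mathbb B^2/\Gamma\to G$.*

### Previous work

The only earlier proof I know is that of [EXX]. Its implication (1)⇒(2) rests on four substantial results:

- Fefferman's asymptotic expansion [Fe], together with its localization to Stein spaces [HL];
- the theorem of Burns–Graham [Gr] and Boutet de Monvel [Bo] that, in dimension two, infinite-order vanishing of the logarithmic term forces sphericity;
- the uniformization of algebraic spherical boundaries by Huang–Ji [HJ] and Huang [H2];
- Huang's algebraicity theorem for CR maps [H1].

Later papers [EXX2, EGX] extend this line of work to boundaries of finite type.

### What is new

The proof below uses none of these four results, and no result of [EXX]. It needs no $\bar\partial$-Neumann estimates, Chern–Moser normal form or invariant theory.

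The new argument is in §§4–5, which replace the first two results by Stokes' theorem and a second-order Taylor expansion. This is possible because an algebraic kernel automatically has a *convergent* expansion at a generic boundary point. Section 6 replaces the last two results by a direct construction of $F$ from a single germ.

Several ideas are borrowed, and are proved here in the form needed. The formula in §2 is Bell's [Be], and Lemma 1 follows [EXX]. In §6, the use of Segre curves is Webster's idea [We], and finiteness of the monodromy is the idea of [HJ, H2]. Studying the reproducing identity in the complex domain goes back to Kashiwara [Ka] and [Bo]. There is also an analogy with local inversion formulas in integral geometry [GGS].

### Classical facts used

Besides textbook complex analysis, we use the following.

**(A) Peak functions** [GR, Ch. IX, §C]. For each $o\in\partial G$ there is a function $h$, holomorphic near $\overline G$, with $h(o)=1$ and $|h|<1$ on $\overline G\setminus\{o\}$.

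**(B) Malgrange** [Ma, Ch. VI]. A $C^\infty$ function $\varphi$ on a ball in $\mathbb R^n$ satisfying $P(x,\varphi(x))=0$ for a polynomial $P\ne0$ is real analytic.

**(C) Cartan's criterion** [Ca]; see [Me, §§1–2] for this formulation. Let a real-analytic Levi-nondegenerate hypersurface in $\mathbb C^2$ have Segre equation $y''=f(x,y,p)$, where $p=y'$ (see §3). It is spherical, that is, locally biholomorphic to $S^3$, if and only if $f_{pppp}\equiv0$. In particular, if it is connected and spherical at one point, it is spherical everywhere.

**(D) Poincaré** [Po, Al]. A germ of biholomorphism of $\mathbb C^2$ taking a piece of $S^3$ into $S^3$ is the germ of an automorphism of $\mathbb B^2$.

### Conventions

Local coordinates $z=(x,y)$ on $V$ are always restrictions of affine functions on $\mathbb C^N$. So $x,y$ are globally defined, and coordinate changes are algebraic. Since $G$ is connected and normal, it is irreducible.

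Let $A^2(G)$ be the space of holomorphic 2-forms on $\operatorname{Reg}G$ with $\|\omega\|^2=\int\omega\wedge\bar\omega<\infty$. It contains $dx\wedge dy$, because $G$ has finite volume. For $z_0\in G$ in a chart, the reproducing formula reads
$$
\frac{\omega}{dx\wedge dy}(z_0)=\int_G\omega\wedge\kappa\qquad(\omega\in A^2(G)).\tag{1.1}
$$
Here $\bar\kappa\in A^2(G)$, and in the chart $\kappa=K(z_0,\bar z)\,d\bar x\wedge d\bar y$. The function $K(z,w)$ is holomorphic. By polarization, the kernel is algebraic exactly when $P(z,w,K(z,w))=0$ for a nonzero polynomial $P$, which we take to be irreducible.

## 2. Proof that (2) implies (1)

Off the origin, $F$ is a covering with group $\Gamma$, and points are removable for holomorphic forms on a complex surface. So $|\Gamma|^{-1/2}F^*$ is an isometry of $A^2(G)$ onto the invariant forms in $A^2(\mathbb B^2)$. The orthogonal projection onto these forms is averaging over $\Gamma$. Hence the kernel forms satisfy
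$$
(F,F)^*K_G=\sum_{\gamma\in\Gamma}(\gamma,\mathrm{id})^*K_{\mathbb B^2}.
$$
The right side is rational and the local inverses of $F$ are algebraic. So $K_G$ is algebraic. ∎

From now on we assume that the kernel is algebraic.

## 3. A good boundary point

**Lemma 1.** *Near each of its points, $\partial G$ has a real-analytic algebraic defining function.*

*Proof.* Let $h$ peak at $o\in\partial G$. By (1.1),
$$K(z,\bar z)\ge |h(z)|^{2n}\big/\|h^n\,dx\wedge dy\|^2.$$
The denominator tends to $0$ as $n\to\infty$, so $K(z,\bar z)\to\infty$ as $z\to o$. Therefore the leading coefficient of $P$ in its last variable vanishes along $\partial G$. Write $\partial G$ locally as a graph and apply (B). ∎

Write such a defining function as $\rho(z,\bar z)$, positive in $G$. Here $\rho(z,w)$ is holomorphic in $z=(x,y)$ and $w=(a,b)$. Replacing $\rho$ by $\rho-C\rho^2$, we make $-\rho$ strictly plurisubharmonic.

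The real number $\rho(z,\bar z)+\rho(\zeta,\bar\zeta)-\rho(z,\bar\zeta)-\rho(\zeta,\bar z)$ is an average of the mixed Hessian $\rho_{zw}$ applied to $(z-\zeta,\bar z-\bar\zeta)$. It is therefore at most $0$ in a small chart, and there
$$
\operatorname{Re}\rho(z,\bar\zeta)>0\qquad(z\in G,\ \zeta\in\overline G).\tag{3.1}
$$
All fractional powers below are principal branches.

**Lemma 2.** *There are a point $o\in\partial G$ and coordinates centred at $o$ with the following properties.*

(a) *$\operatorname{Re}y>0$ on $\overline G\setminus\{o\}$, and after scaling $\rho=y+b+O(2)$.*

(b) *Near $o$ we have $K=\rho^{-\nu_0}\Phi(z,w,\rho^{1/d})$, where $\nu_0\ge3$ and $d\ge1$ are integers and $\Phi$ is holomorphic near $0$.*

*Proof.* Let $o$ be a point of $\overline G$ farthest from the origin of $\mathbb C^N$. It lies on $\partial G$ by the maximum principle. The affine function $y(Z)=\langle o-Z,o\rangle$ satisfies $\operatorname{Re}y\ge|Z-o|^2/2$ on $\overline G$. By Hopf's lemma $dy\neq0$ on $T_oV$, and (a) follows.

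The minimum of $\operatorname{Re}y$ on $\partial G$ is unique and nondegenerate. For $o'\in\partial G$ near $o$, choose an affine $y'$ near $y$ such that $y'(o')=0$ and $o'$ is a critical point of $\operatorname{Re}y'|_{\partial G}$. Then $\operatorname{Re}y'>0$ on $\partial G\setminus\{o'\}$, hence also on $G$. So (a) can be achieved at every point of an open piece of $\partial G$.

Write the product of the leading coefficient and the discriminant of $P$ locally as $\rho^n\Lambda$, with $\Lambda\not\equiv0$ on $\{\rho=0\}$. The set $\{(z,\bar z):z\in\partial G\}$ is maximally totally real in $\{\rho=0\}$. So we can move $o$ within our open piece to arrange $\Lambda(o,\bar o)\ne0$.

Take a small polydisc about $(o,\bar o)$ with $\rho$ as one coordinate. The roots of $P$ form a finite unbranched covering of $\{\rho\neq0\}$, and they are bounded by a power of $1/|\rho|$. So each root has the form in (b). By (3.1) and connectedness, $K$ is one of these roots. ∎

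By (b) and (3.1), for fixed $z_0\in G$ near $o$, the form $\kappa$ is smooth up to $\partial G$ in a fixed neighbourhood of $o$.

### Segre curves

Write $\mathcal M=\{\rho(z,w)=0\}$ as $y=u(x,a,b)$, where $u=-b+O(2)$ is algebraic. We embed $\partial G$ locally in $\mathcal M$ by $z\mapsto(z,\bar z)$. There are two families of curves,
$$
Q_w=\{z:(z,w)\in\mathcal M\},\qquad Q^z=\{w:(z,w)\in\mathcal M\}.
$$
Their slopes are $p=u_x$ and $q=-u_a/u_b$ respectively. Put
$$W=u_au_{xb}-u_bu_{xa}.$$
Levi nondegeneracy says that $W(0)\neq0$. Hence each of $(x,a,b)$, $(x,y,p)$ and $(a,b,q)$ is a coordinate system on $\mathcal M$. The two families are therefore the solutions of two equations
$$
y''=f(x,y,y'),\qquad b''=g(a,b,b').
$$
The first is the *Segre equation*. Since $\rho$ is real, the families are complex conjugate, so $g(a,b,q)=\overline{f(\bar a,\bar b,\bar q)}$.

Let $D=\partial_x+p\,\partial_y+f\,\partial_p$, which is differentiation in $x$ with $w$ fixed. Then
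$$
Dq=W/u_b^2,\qquad DW=f_pW.\tag{3.2}
$$
The second identity follows by differentiating $u_{xx}=f(x,u,u_x)$ in $a$ and $b$.

## 4. Testing the reproducing formula

Fix $z_0=(x_0,y_0)\in G$ close to $o$. On $\mathcal M$ put
$$
\xi=x-x_0,\qquad t=\frac{u(x,w)-u(x_0,w)}{x-x_0},\qquad s=y_0-u(x_0,w).
$$
Then
$$y-y_0=\xi t-s.$$
Since $W(0)\ne0$, the functions $(\xi,t,s)$ are coordinates on $\mathcal M$. Their range contains a polydisc $\Delta$ about $0$ that is independent of $z_0$. Also, $s$ is $\rho(z_0,w)$ times a holomorphic factor close to $1$, and $(a,s)$ are coordinates in $w$-space.

Integrating the expansion of Lemma 2(b) in $a$ gives
$$
K(z_0,w)\,da\wedge db=dH\wedge ds,\qquad H=\sum_{\nu\le\nu_0}H_\nu(a)\,s^{-\nu},\qquad\nu\in\tfrac1d\mathbb Z.
$$
Regarding $H$ as a function on $\mathcal M$, we also write
$$
H=\sum_\nu h_\nu(\xi,t)\,s^{-\nu}=\sum_{j,k\ge0}\sum_\nu h_{jk\nu}\,\xi^jt^ks^{-\nu}.
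$$
We take $\Delta$ small enough that these series converge on it for $s\notin(-\infty,0]$. We write $(\nu-1)!$ for the Gamma function at $\nu$, so that $1/(\nu-1)!=0$ for $\nu=0,-1,\dots$

**Lemma 3.** *There is a constant $c\neq0$, independent of $z_0$, such that for every integer $m\ge0$,*
$$
\sum_{\substack{j,k,\nu\\ k=j+m+1}}\frac{k!}{(\nu-1)!}\,h_{jk\nu}\,\lambda^{\nu-k-1}=c\,\delta_{m0}\,\lambda\tag{4.1}
$$
*as formal series in decreasing powers of $\lambda$.*

*Proof.* Let $E=\xi^me^{-\lambda(y-y_0)}$. We apply (1.1) to $\omega=dE\wedge dx=\lambda E\,dx\wedge dy$ and let $\lambda\to+\infty$. Write $\simeq$ for equality up to an exponentially small error. Since $\kappa$ is closed,
$$\delta_{m0}\lambda=\int_Gd(E\,dx\wedge\kappa).$$

*Localization.* The functions $\xi$ and $\sigma=\operatorname{Im}s$ are coordinates on $\partial G$ near $o$. For a small fixed $r>0$, let $\Sigma_0\subset\partial G$ be the piece lying over
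$$\Pi=\{|\xi|\le r,\ |\sigma|\le r\}.$$
Fix a cutoff $\chi$, equal to $1$ near $o$, with small support meeting $\partial G$ only in the interior of $\Sigma_0$. By Lemma 2(a), if $z_0$ is close enough to $o$, then $\operatorname{Re}(y-y_0)\ge\varepsilon>0$ at all points of $\overline G$ where $\chi\neq1$.

Split $E=\chi E+(1-\chi)E$. Apply Stokes' theorem to the first part and Cauchy–Schwarz to the second. This gives
$$
\delta_{m0}\lambda\simeq\int_{\Sigma_0}E\,dx\wedge\kappa=\int_{\Sigma_0}\Omega,\qquad
\Omega=\xi^me^{-\lambda(\xi t-s)}\,\partial_tH\;d\xi\wedge dt\wedge ds.
$$
The form $\Omega$ is holomorphic of top degree, hence closed, on the part of $\Delta$ where $s\notin(-\infty,0]$.

*Straightening the contour.* Keeping $(\xi,\sigma)\in\Pi$ fixed, move $\Sigma_0$ along straight segments in $\Delta$ to
$$
\Sigma_1:\qquad t=\bar\xi,\qquad s=\lambda^{-1}-|\sigma|+i\sigma.
$$
For large $\lambda$ and some fixed $\varepsilon'>0$, both $\Sigma_0$ and $\Sigma_1$ satisfy
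$$
\operatorname{Re}s+|\sigma|\ge\lambda^{-1}\ \text{ over }\Pi,\qquad
\operatorname{Re}(\xi t-s)\ge\varepsilon'\ \text{ over }\partial\Pi.
$$
On $\Sigma_1$ this is immediate. On $\Sigma_0$, the first inequality holds because (3.1) gives $s\ne0$ and $|\arg s|<3\pi/4$. The second holds because $\chi=0$ on $\partial\Sigma_0$.

Both left sides are affine along the segments, so both inequalities persist during the deformation. The first keeps $s$ off the cut and bounds $\partial_tH$ by a power of $\lambda$. The second then makes the contribution of the lateral boundary exponentially small. By Stokes' theorem, $\int_{\Sigma_0}\Omega\simeq\int_{\Sigma_1}\Omega$.

*Evaluation.* The contour $\Sigma_1$ is the product of a disc and a truncated Hankel contour. The Gaussian integral and Hankel's formula give
$$
\int_{|\xi|\le r}\xi^{n}\bar\xi^{\,l}e^{-\lambda|\xi|^2}d\xi\wedge d\bar\xi\simeq-2\pi i\,\delta_{nl}\frac{l!}{\lambda^{l+1}},\qquad
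\int e^{\lambda s}s^{-\nu}ds\simeq2\pi i\,\frac{\lambda^{\nu-1}}{(\nu-1)!}.
$$
As in Watson's lemma, termwise integration gives the asymptotic expansion of $\int_{\Sigma_1}\Omega$. Indeed, the $n$-th Taylor remainder of $\partial_tH$ on $\Sigma_1$ is $O\big(|s|^{-\nu_0}(|\xi|+|s|^{1/d})^n\big)$. Rescaling $\xi$ by $\lambda^{-1/2}$ and $s$ by $\lambda^{-1}$ shows that it contributes $O(\lambda^{\nu_0-2-n/(2d)})$.

The expansion is $\pm4\pi^2$ times the left side of (4.1). The sign depends only on the orientation of $(\xi,\sigma)$, and so not on $z_0$. Uniqueness of asymptotic expansions proves the lemma. ∎

We draw two consequences.

**The leading term.** The highest power on the left of (4.1) is $\lambda^{\nu_0-m-2}$. Its coefficient is a nonzero multiple of $h_{0,m+1,\nu_0}$. On the curve $\xi=s=0$, both $a$ and $t=p$ are coordinates, and $h_{\nu_0}(0,t)=H_{\nu_0}(a)$.

If $\nu_0>3$, then (4.1) forces $h_{0,m+1,\nu_0}=0$ for all $m$. So $H_{\nu_0}$ is constant, and this term can be dropped without changing $dH\wedge ds$. Repeating, we may assume $\nu_0=3$. Now (4.1) gives $H_3=2cp+\text{const}$ on that curve. Along it, $dp/da=u_{xa}+qu_{xb}=-W/u_b$. Hence
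$$
H_3'=-2c\,W/u_b\qquad\text{on }\xi=s=0.\tag{4.2}
$$

**The residue.** For $\xi\neq0$ let $z=z_0+(\xi,\xi t)$. In our coordinates, the curve $\{z\}\times Q^z\subset\mathcal M$ is $s\mapsto(\xi,\,t+s/\xi,\,s)$. Define $R(\xi,t)$ to be the coefficient of $s^{-1}$ in the restriction of $H$ to this curve. Only $\nu=1,2,3$ contribute, so
$$
R=h_1+\frac{\partial_th_2}{\xi}+\frac{\partial_t^2h_3}{2\xi^2}.
$$
The coefficient of $\xi^lt^n$ in $R$ is
$$
\frac1{n!}\sum_{\nu=1}^3\frac{(n+\nu-1)!}{(\nu-1)!}\,h_{l+\nu-1,\;n+\nu-1,\;\nu},
$$
where terms with a negative index are zero. If $n>l$, the sum is exactly the coefficient of $\lambda^{-n}$ in (4.1) for $m=n-l-1$. So it vanishes, and
$$
R=\sum_{l\ge0}R_l(t)\,\xi^l,\qquad R_l\text{ a polynomial of degree at most }l.\tag{4.3}
$$

## 5. The boundary is spherical at $o$

**Lemma 4.** $f_{pppp}\equiv0$.

*Proof.* Fix $w\in Q^{z_0}$, and let $z=(x,u(x,w))$ approach $z_0$ along $Q_w$. We expand $R$ to second order in $\xi$ in two ways. All Taylor coefficients are evaluated at $(z_0,w)\in\mathcal M$.

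*First expansion.* Along $Q_w$ we have $t=p+\frac12f\xi+O(\xi^2)$. So (4.3) gives
$$
R=R_0+R_1(p)\,\xi+\big(R_2(p)+\tfrac12R_1'f\big)\xi^2+O(\xi^3).\tag{5.1}
$$

*Second expansion.* The curve $Q^z$ passes through $w$ with slope $q=q(x,w)$. Put $q_0=q(x_0,w)$. The first two $a$-derivatives of $s=y_0-u(x_0,a,b)$ along $Q^z$ at $w$ are
$$
s_1=-u_b\,(q-q_0),\qquad s_2=-u_b\,g(w,q)+(\text{a quadratic polynomial in }q).
$$
The coefficient of $s^{-1}$ in $\sum H_\nu(a)s^{-\nu}$ along $Q^z$ is therefore
$$
R=H_1+\frac{H_2'}{s_1}+\frac{H_3''}{2s_1^2}-\frac{H_3's_2}{2s_1^3}
=\frac{A\,g(w,q)+(\text{a cubic polynomial in }q)}{(q-q_0)^3}.
$$
Here $A=cW/u_b^3$, by (4.2). By (5.1), $R$ has no pole at $q=q_0$. With $J=g_{qqqq}$, Taylor's formula then gives
$$
R=R_0+\frac A{24}\Big(J\,(q-q_0)+\frac{J_q}5(q-q_0)^2+\cdots\Big).
$$
Substitute $q-q_0=(Dq)\xi+\frac12(D^2q)\xi^2+O(\xi^3)$ and use $DJ=J_q\,Dq$. We obtain
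$$
R=R_0+BJ\,\xi+B\Big(\frac{D^2q}{2Dq}\,J+\frac{DJ}5\Big)\xi^2+O(\xi^3),\qquad
B=\frac{A\,Dq}{24}=\frac{cW^2}{24\,u_b^5}.
$$
By (3.2),
$$\frac{D^2q}{Dq}=f_p-2\frac{u_{xb}}{u_b},\qquad \frac{DB}{B}=2f_p-5\frac{u_{xb}}{u_b}.$$
So, in terms of the holomorphic function $L=BJ$ on $\mathcal M$,
$$
R=R_0+L\,\xi+\big(\tfrac15DL+\tfrac1{10}f_pL\big)\xi^2+O(\xi^3).\tag{5.2}
$$

*Comparison.* The function $L$ is defined independently of $z_0$, and $(z_0,w)$ ranges over an open subset of $\mathcal M$. The linear terms of (5.1) and (5.2) thus show that $L$ is affine in $p$:
$$L=\alpha(x,y)+\beta(x,y)\,p,\qquad R_1'=\beta.$$
Consequently $DL-\beta f$ is a polynomial in $p$ of degree at most $2$. So is $R_2(p)$. Comparing the $\xi^2$ terms, we find that
$$Lf_p-3\beta f$$
is a polynomial in $p$ of degree at most $2$. Differentiating three times in $p$ gives
$$
0=Lf_{pppp}+3\beta f_{ppp}-3\beta f_{ppp}=B\,g_{qqqq}\,f_{pppp}.
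$$
Since $B\ne0$, one of $g_{qqqq}$ and $f_{pppp}$ vanishes identically. As $f$ and $g$ are conjugate, both do. ∎

By (C), the component $M$ of $\partial G$ containing $o$ is spherical.

## 6. Construction of the quotient map

A *spherical chart* is a local biholomorphism from $V$ to $\mathbb C^2$, defined near a point of $M$, that takes $M$ into $S^3$. Let $\phi$ be one at $o$.

**Step 1: $\phi$ is algebraic.** Polarizing $|\phi|^2=1$ shows that $\phi$ maps each $Q_w$ into a line. Take two curves $Q_{w_1},Q_{w_2}$ through $0$ with different small slopes, and points $z_j=(x_j,y_j)\in Q_{w_j}\setminus\{0\}$ near $0$.

Since $Dq\ne0$, the curves $Q^0$ and $Q^{z_j}$ cross transversally at $w_j$. So for $z$ near $0$, the curves $Q^z$ and $Q^{z_j}$ meet at a point $w_j(z)$ that depends algebraically on $z$. The curve $Q_{w_j(z)}$ contains both $z_j$ and $z$. Hence $\phi(z)$ lies on the line through $\phi(z_j)$ with direction
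$$d\phi_{z_j}\big(1,\,u_x(x_j,w_j(z))\big).$$
These two lines are transversal and depend algebraically on $z$. So their intersection point $\phi(z)$ is algebraic.

**Step 2: $M\cong S^3/\Gamma$.** By (D), the germs of spherical charts form a covering space of $M$, and $\operatorname{Aut}(\mathbb B^2)$ acts simply transitively on each fibre. Let $\widehat M$ be the connected component containing the germ of $\phi$, and let $\Gamma\subset\operatorname{Aut}(\mathbb B^2)$ be its stabilizer. Then $\Gamma$ acts freely on $\widehat M$, with quotient $M$.

By Step 1, the components of $\phi$ satisfy nontrivial polynomial equations $P_j(x,y,\phi_j)=0$. These persist under continuation, because $x,y$ are global functions. Only finitely many germs at $o$ satisfy them. Hence $\Gamma$ is finite and $\widehat M$ is compact. A finite group of automorphisms of the ball has a fixed point in the ball. After composing $\phi$ with an automorphism, we may therefore assume $\Gamma\subset U(2)$.

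Evaluation of germs is an equivariant local diffeomorphism $\widehat M\to S^3$. It is a covering because $\widehat M$ is compact, and so a diffeomorphism because $S^3$ is simply connected. Thus $\Gamma$ acts freely on $S^3$, and the composite $F:S^3\cong\widehat M\to M$ identifies $S^3/\Gamma$ with $M$.

Locally $F$ is the inverse of a spherical chart. So it extends to a locally biholomorphic map into $V$ on a thin shell $T=\{1-\epsilon<|\zeta|<1+\epsilon\}$. For small $\epsilon$ it is injective on $T/\Gamma$, by compactness. It also maps $T\cap\mathbb B^2$ into $G$, since biholomorphisms preserve the pseudoconvex side.

By Hartogs' theorem, $F$ extends holomorphically to $\mathbb B^2$. By the identity theorem, the extension is algebraic, is $\Gamma$-invariant and takes values in $V$.

**Step 3: $F(\mathbb B^2)\subset G$.** Otherwise the compact set $\{\zeta\in\mathbb B^2:F(\zeta)\notin G\}$ has a point $\zeta_0$ of largest norm. Take a small complex disc centred at $\zeta_0$ and orthogonal to $\zeta_0$. Its other points have larger norm, so they map into $G$, and $F(\zeta_0)\in\partial G$. Compose $F$ with a local plurisubharmonic defining function of $G$. The result is subharmonic on the disc, zero at the centre and negative elsewhere, which is impossible.

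**Step 4: $\mathbb B^2/\Gamma\to G$ is biholomorphic.** Since $F(S^3)\subset\partial G$, the map $F:\mathbb B^2\to G$ is proper. Its fibres are compact analytic subsets of the ball, hence finite. By Remmert's theorem its image is a two-dimensional analytic subset of the irreducible space $G$, so $F$ is onto.

A point of $G$ outside the compact set $F(\mathbb B^2\setminus T)$ has all its preimages in $T$, and they form a single $\Gamma$-orbit. Thus $\mathbb B^2/\Gamma\to G$ is a finite map of degree one onto a normal space, and so is biholomorphic. This proves that (1) implies (2). ∎

## References

- [Al] H. Alexander, *Holomorphic mappings from the ball and polydisc*, Math. Ann. 209 (1974).
- [Be] S. Bell, *The Bergman kernel function and proper holomorphic mappings*, Trans. Amer. Math. Soc. 270 (1982).
- [Bo] L. Boutet de Monvel, *Le noyau de Bergman en dimension 2*, Séminaire EDP, École Polytechnique, 1987–88.
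- [Ca] É. Cartan, *Sur la géométrie pseudo-conforme des hypersurfaces de l'espace de deux variables complexes*, Ann. Mat. Pura Appl. 11 (1932).
- [EGX] P. Ebenfelt, S. Ganguly, M. Xiao, *Local algebraicity and localization of the Bergman kernel on Stein spaces with finite type boundaries*, arXiv:2408.13989.
- [EXX] P. Ebenfelt, M. Xiao, H. Xu, *Algebraicity of the Bergman kernel*, arXiv:2007.00234.
- [EXX2] P. Ebenfelt, M. Xiao, H. Xu, *Algebraic Bergman kernels and finite type domains in $\mathbb C^2$*, arXiv:2111.07175.
- [Fe] C. Fefferman, *The Bergman kernel and biholomorphic mappings of pseudoconvex domains*, Invent. Math. 26 (1974).
- [GGS] I. M. Gelfand, S. G. Gindikin, Z. Ya. Shapiro, *A local problem of integral geometry in a space of curves*, Funct. Anal. Appl. 13 (1979).
- [Gr] C. R. Graham, *Scalar boundary invariants and the Bergman kernel*, in Complex Analysis II, Lecture Notes in Math. 1276, 1987.
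- [GR] R. Gunning, H. Rossi, *Analytic Functions of Several Complex Variables*, Prentice-Hall, 1965.
- [H1] X. Huang, *On the mapping problem for algebraic real hypersurfaces in the complex spaces of different dimensions*, Ann. Inst. Fourier 44 (1994).
- [H2] X. Huang, *Isolated complex singularities and their CR links*, Sci. China Ser. A 49 (2006).
- [HJ] X. Huang, S. Ji, *Global holomorphic extension of a local map and a Riemann mapping theorem for algebraic domains*, Math. Res. Lett. 5 (1998).
- [HL] X. Huang, X. Li, *Bergman–Einstein metric on a Stein space with a strongly pseudoconvex boundary*, arXiv:2008.03645.
- [Ka] M. Kashiwara, *Analyse micro-locale du noyau de Bergman*, Séminaire Goulaouic–Schwartz, 1976–77.
- [Ma] B. Malgrange, *Ideals of Differentiable Functions*, Oxford University Press, 1966.
- [Me] J. Merker, *Nonrigid spherical real analytic hypersurfaces in $\mathbb C^2$*, Complex Var. Elliptic Equ. 55 (2010); arXiv:0910.1694.
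- [Po] H. Poincaré, *Les fonctions analytiques de deux variables et la représentation conforme*, Rend. Circ. Mat. Palermo 23 (1907).
- [We] S. Webster, *On the mapping problem for algebraic real hypersurfaces*, Invent. Math. 43 (1977).
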